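\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\jac}{Jac}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the classification of surfaces\\ close to the Severi lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a minimal surface of general type and maximal Albanese dimension, in characteristic different from $2$, with $K_X^2<\frac92\chi(\O_X)$. By theorems of Lu--Zuo and Conti, $K_X^2-4\chi(\O_X)$ either equals $4(q-2)$ or is at least $8(q-2)$, and these two values are attained exactly by certain double covers of Abelian and elliptic surfaces. We give a short proof, the same in zero and in odd characteristic. By counting sections on one curve in an \'etale cover of $X$, we factor the Albanese morphism through an involution and see at once that this involution is ramified. No slope inequalities, continuous rank functions or theorems on fundamental groups are needed.
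\end{abstract}

\section{Introduction}

Our purpose is to simplify the classification of the surfaces that lie on the Severi lines or just above them. For a minimal surface $X$ we write $q=q(X)$ for the dimension of its Albanese variety, $q'(X)=h^1(X,\O_X)$, and
\[\Delta(X)=K_X^2-4\chi(\O_X).\]

Suppose that $X$ is of general type and of maximal Albanese dimension. The Severi inequality $\Delta(X)\geq0$ is due to Pardini \cite{Par} over $\mathbb C$ and to Yuan and Zhang \cite{YZ} in general. The case of equality is described in \cite{BPS16,LZ,GSZ}. For complex surfaces with $K_X^2<\frac92\chi(\O_X)$, Lu and Zuo \cite{LZ} proved that $\Delta(X)\geq4(q-2)$ and studied the case of equality; their theorem is an input to the recent proof of Manetti's conjectures \cite{DLL}. Conti completed the description of this case, found the gap that follows it, and extended everything to odd characteristic \cite{Con,Con0,Conp}. The following statement collects Theorems 1, 2, 5 and 6 of \cite{Con}.

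\begin{theorem}[Lu--Zuo, Conti]\label{main}
Let $X$ be a minimal surface of general type and maximal Albanese dimension over an algebraically closed field of characteristic different from $2$. Assume that $K_X^2<\frac92\chi(\O_X)$.
\begin{enumerate}
\item One has $\Delta(X)\geq4(q-2)$. Equality holds if and only if the canonical model of $X$ is a double cover of a surface $Y$, the branch divisor $R$ has at most negligible singularities, and either
\begin{enumerate}
\item $q=2$, $Y$ is Abelian and $R$ is ample; or
\item $q\geq3$, $Y=C\times E$ with $g(C)=q-1$ and $g(E)=1$, and
\[R\sim_{lin}C_1+C_2+\sum_{i=1}^{2d}E_i,\qquad d>7(q-2),\]
where the $C_i$ are fibres of $Y\to E$ and the $E_i$ are fibres of $Y\to C$.
\end{enumerate}
\item If $\Delta(X)>4(q-2)$, then $\Delta(X)\geq8(q-2)$. If $q=2$ and $\Delta(X)>0$, then $\Delta(X)\geq2$.
\item For $q\geq3$, one has $\Delta(X)=8(q-2)$ if and only if the canonical model of $X$ is a double cover of a smooth isotrivial elliptic fibration $Y$ over a curve $C$ of genus $q-1$, and the branch divisor $R$ has at most negligible singularities and satisfies $K_Y.R=8(q-2)$.
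\item For the double covers in 1 and 3 one has $\Alb(X)\simeq\Alb(Y)$ and $q'(X)=q$. If $q\geq3$, then $\Alb(X)$ is not simple.
\end{enumerate}
\end{theorem}

We prove all of Theorem \ref{main} without assuming any of the results just mentioned, not even the Severi inequality. The main step is the following.

\begin{theorem}\label{invol}
Under the hypotheses of Theorem \ref{main}, there is an involution $\sigma$ of $X$ such that $\alb_X\circ\sigma=\alb_X$ and $\sigma$ fixes pointwise a curve not contracted by $\alb_X$.
\end{theorem}

The existence of an involution with $\alb_X\circ\sigma=\alb_X$ has been proved in two ways. In \cite{LZ,GSZ,Con} one applies refined slope inequalities, obtained from Harder--Narasimhan filtrations, to pencils on \'etale covers of $X$. The resulting involution is brought down to $X$ by Xiao's bound on automorphism groups or by automorphism schemes. Over $\mathbb C$, Barja, Pardini and Stoppino \cite{BPS20} use instead their theory of continuous rank functions and eventual maps. To pass from the involution to Theorem \ref{main}, the proofs in \cite{LZ,Con} must exclude \'etale quotients, which they do by computing fundamental groups of double covers. The elliptic quotients are then treated in \cite{Con} by means of torsors and of the structure of $\Pic(C\times E)$.

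Here the involution comes from two telescoping sums, formed by restricting the systems $|K-iH|$ to a single curve, and it descends by an orbit count. An unramified involution contributes to these sums as much as a map of degree $3$ does, so the same count produces the fixed curve. (The fixed curve could also be extracted from the refined Severi inequality \cite[Theorem 4]{Con}, but it is not used there.) Thus \'etale quotients never appear. Elliptic quotients are handled on the generic fibre.

Several ideas are borrowed. The \'etale covers are Pardini's \cite{Par}. Averaging a degree estimate with an estimate for products of sections, which gives the constant $\frac92$, is due to Lu and Zuo \cite{LZs,LZ}. Proposition \ref{count} may be viewed as a discrete form of the argument in \cite[\S6]{BPS20}, and chains of moving parts occur in \cite{Xiao,YZ}. The induction and the use of the Hodge index theorem in Section \ref{sec_lines} follow \cite[\S4]{LZ}.

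Section \ref{sec_prel} contains the lemmas we need on curves, elliptic surfaces and double covers. Theorem \ref{invol} is proved in Section \ref{sec_fact} and Theorem \ref{main} in Section \ref{sec_lines}.

\subsection*{Notations and conventions}
The ground field $k$ is algebraically closed and, except in Remark \ref{char2}, of characteristic different from $2$. Surfaces are projective, and smooth unless otherwise stated. The arithmetic genus of a curve $C$ is $g(C)$. The degree of a map is its degree onto the image. If $U$ and $U'$ are spaces of sections, or subspaces of a field, then $UU'$ is the span of the products of their elements, and $U^2=UU$.

\section{Preliminaries}\label{sec_prel}

\subsection{Generalities on surfaces}
We use freely the classification of surfaces \cite{Bad}. In particular, birational maps between minimal non-ruled surfaces are isomorphisms, and a minimal surface with Kodaira dimension $0$ and $q\geq2$ is Abelian. We also need three facts that are classical in characteristic zero; the references are for positive characteristic.
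\begin{itemize}
\item[(F1)] A minimal surface $S$ of general type satisfies $h^0(2K_S)=K_S^2+\chi(\O_S)$ \cite{Eke}, $K_S^2\geq2p_g(S)-4$ \cite[Theorem 2.1]{Lie} and $\chi(\O_S)>0$ \cite{Gu}.
\item[(F2)] Pull-back by the Albanese morphism is injective on global $1$-forms \cite{Igu}.
\item[(F3)] If $L$ is ample on an Abelian or elliptic surface $Y$, then $H^1(Y,L^{-1})=0$ (\cite[\S16]{Mum}, \cite[Proposition 3.3]{Muk}).
\end{itemize}
Fact (F3) is used only for part 4 of Theorem \ref{main}.

\subsection{Gorenstein curves}
For non-zero spaces of sections $U,U'$ on an integral curve, comparing orders of vanishing at a smooth point gives
\begin{equation}\label{hopf}
\dim UU'\geq\dim U+\dim U'-1.
\end{equation}
On an integral Gorenstein curve, \eqref{hopf} and Riemann--Roch yield Clifford's inequality in the usual way: $\deg M\geq2(h^0(M)-1)$ for every line bundle $M$ with $h^0(M)\neq0\neq h^1(M)$.

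The next lemma is Castelnuovo's in characteristic zero; for any characteristic compare \cite{CZ}. Since general position may fail in positive characteristic, we include a proof. It uses Dyson's transform, in the linear form of \cite{HLX}.

\begin{lemma}\label{castel}
Let $\Gamma\subset\P^{r-1}$ be a non-degenerate integral curve of degree $e\geq2r-2$, and let $V$ be the space of linear forms on $\Gamma$. Then $\dim V^2\geq3(r-1)$.
\end{lemma}

\begin{proof}
Note that $r\geq3$. Consider the variety of pairs $(x,h)$, where $h$ is a hyperplane and $x\in\Gamma\cap h$, and the variety of triples $(x,y,h)$ with $x\neq y$ in $\Gamma\cap h$. Both are projective bundles over irreducible bases, hence irreducible. Moreover a general hyperplane is transverse to $\Gamma$. So, if $\KK$ is the function field of the dual projective space, the generic hyperplane section of $\Gamma$ is the spectrum of a separable field extension $\LL/\KK$ of degree $e$, and the Galois group acts doubly transitively on its $e$ geometric points. In particular no field lies strictly between $\KK$ and $\LL$.

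We claim that any two non-zero $\KK$-subspaces $U,U'\subseteq\LL$ satisfy
\[\dim UU'\geq\min\{e,\ \dim U+\dim U'-1\}.\]
We may assume $1\in U'$, and we use induction on $\dim U'$. The claim is clear if $U'=\KK$ or $U=\LL$. Otherwise $\KK[U']=\LL$, so $U$ is not stable under multiplication by $U'$. Choose $u\in U$ with $uU'\not\subseteq U$, and replace $(U,U')$ by $(U+uU',\,U'\cap u^{-1}U)$. The sum of the dimensions is unchanged, the new product lies in $UU'$, and the second space is smaller and still contains $1$. This proves the claim.

Let $h\in V_\KK$ be the generic linear form. Trivialize $\O(1)$ on its zero scheme and consider the restriction $V_\KK\to\LL$. The kernel is $\KK h$, because $H^0(\O_\Gamma)=k$, so the image $U$ has dimension $r-1$. The kernel of the surjection $V_\KK^2\to U^2$ contains $hV_\KK$. Hence $\dim V^2\geq r+\dim U^2\geq r+(2r-3)$.
\end{proof}

\begin{lemma}\label{five}
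Let $D$ be an integral Gorenstein curve and $M$ a line bundle with $h^1(M)\neq0$. Let $V\subseteq H^0(M)$ be base point free of dimension $r\geq2$, with associated morphism $\phi$. If $\deg\phi=2$, assume that $\phi\circ\sigma=\phi$ for an involution $\sigma$ of $D$ without fixed points. Then
\[\deg M+\dim V^2\geq5(r-1).\]
\end{lemma}

\begin{proof}
If $\phi$ is birational, its image has degree $\deg M\geq2(r-1)$ by Clifford's inequality, and we conclude by Lemma \ref{castel}. In the other cases it suffices, by \eqref{hopf}, to show that $\deg M\geq3(r-1)$. This is clear if $\deg\phi\geq3$, since the image of $\phi$ has degree at least $r-1$.

Let $\deg\phi=2$. The map $D\to D'=D/\sigma$ is \'etale, so $D'$ is Gorenstein and $2g(D')=g(D)+1$. Also $g(D)\geq r$, because $M$ embeds in $\omega_D$. Since $\phi$ factors through $D'$, the bundle $M$ is the pull-back of a line bundle $M'$ with $h^0(M')\geq r$. If $h^1(M')\neq0$, then $\deg M'\geq2(r-1)$ by Clifford's inequality. Otherwise $\deg M'\geq r-1+g(D')\geq\frac32(r-1)$ by Riemann--Roch. In both cases $\deg M=2\deg M'\geq3(r-1)$.
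\end{proof}

\subsection{Elliptic surfaces}
Let $f\colon Y\to C$ be a relatively minimal elliptic fibration with general fibre $F$. The canonical bundle formula \cite[Theorem 7.15]{Bad} gives
\begin{equation}\label{cbf}
K_Y\sim_{num}\bigl(2g(C)-2+\chi(\O_Y)+\lambda\bigr)F,\qquad\lambda=t+\sum_j a_j/n_j.
\end{equation}
Here the $n_j$ are the multiplicities of the multiple fibres, and $t$ is the length of the torsion of $R^1f_*\O_Y$, which is supported under these fibres. One has $0\leq a_j<n_j$, and $a_j=n_j-1$ if $t=0$. Thus $\lambda\geq0$, with equality exactly when there are no multiple fibres.

If $f$ is smooth, then $R^1f_*\O_Y$ is a line bundle of degree $0$, since the discriminant trivializes its twelfth power. By the Leray spectral sequence and \eqref{cbf} we then have
\begin{equation}\label{smooth}
\chi(\O_Y)=0,\qquad q'(Y)\leq g(C)+1,\qquad K_Y\sim_{num}(2g(C)-2)F.
\end{equation}

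\begin{lemma}\label{ell}
Let $Y$ be a minimal surface of maximal Albanese dimension and Kodaira dimension $1$, with genus one fibration $f\colon Y\to C$.
\begin{enumerate}
\item Every fibre is a multiple of a smooth elliptic curve, $f$ is isotrivial, $g(C)=q(Y)-1$ and $\chi(\O_Y)=0$.
\item If $L$ is a divisor with $L.F=1$, there is an isomorphism $Y\simeq C\times E$ over $C$ under which $L\sim_{lin}C\times\{0\}+f^*B$ for a divisor $B$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibres are numerically equivalent, so $\alb_Y$ contracts none of them. Each therefore has a non-rational component, and by Kodaira's list it is a multiple of a smooth elliptic curve. The image of $F$ in $A=\Alb(Y)$ is a translate of an elliptic curve $E'\subset A$. The map $Y\to A/E'$ contracts $F$, hence every fibre, and so it factors through $C$. On the other hand, the surjection $A\to\jac(C)$ kills $E'$. Therefore $g(C)=q(Y)-1$.

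Let $\eta$ be the generic point of $C$ and $J$ the Jacobian of $Y_\eta$. The Albanese morphism induces an isogeny $u\colon J\to E'_\eta$. The dual isogeny is a power of Frobenius (in positive characteristic) followed by the quotient by a finite group of points. Torsion points of a curve defined over $k$ are $k$-rational, so $J=E_\eta$ for an elliptic curve $E$ over $k$. In particular $f$ is isotrivial.

Take a prime $\ell$, different from the characteristic and not dividing $\deg u$, and a point $e\in E(k)$ of order $\ell$. Translation by $e$ on $Y_\eta$ extends to an automorphism of the minimal surface $Y$. It lies over the translation of $A$ by $u(e)$, which has order $\ell$, so it generates a free action. Thus infinitely many primes $\ell$ divide $\chi(\O_Y)$, and $\chi(\O_Y)=0$.

If $L.F=1$, then by Riemann--Roch $L|_{Y_\eta}$ is linearly equivalent to a rational point. Taking this point as origin gives $Y_\eta\simeq E_\eta$, hence $Y\simeq C\times E$ by minimality. The class $L-C\times\{0\}$ is trivial on $Y_\eta$, so it is a combination of fibres.
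\end{proof}

\subsection{Double covers}
Let $\pi\colon X_0\to Y$ be a finite morphism of degree $2$ from a normal surface to a minimal non-ruled surface. Its branch divisor $R$ is reduced, and there is a line bundle $L$ with
\[R\in|2L|,\qquad\pi_*\O_{X_0}=\O_Y\oplus L^{-1},\qquad K_{X_0}=\pi^*(K_Y+L).\]
We recall the canonical resolution $\widetilde X\to X_0$ from \cite[II.8, III.7, V.22]{BHPV}; the theory is the same in odd characteristic (cf.\ \cite{Gu}). One blows up the singular points of the successive branch divisors. If the $i$-th point has multiplicity $2m_i$ or $2m_i+1$, so that $m_i\geq1$, then
\begin{align*}
K_{\widetilde X}^2&=2(K_Y+L)^2-2\sum(m_i-1)^2,\\
\chi(\O_{\widetilde X})&=2\chi(\O_Y)+\tfrac12L.(K_Y+L)-\tfrac12\sum m_i(m_i-1).
\end{align*}
The singularities of $R$ are \emph{negligible} if every $m_i$ equals $1$, or equivalently if $X_0$ has at most rational double points. Double points, and triple points with at least two distinct tangents, are negligible.

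The minimal model $X$ of $\widetilde X$ has $K_X^2\geq K_{\widetilde X}^2$ and the same $\chi$. Hence
\begin{gather}
\Delta(X)\geq2\Delta(Y)+2K_Y.L+2\sum(m_i-1),\label{dc1}\\
K_X^2-\tfrac92\chi(\O_X)\geq2\bigl(K_Y^2-\tfrac92\chi(\O_Y)\bigr)+\tfrac14(7K_Y.L-L^2),\label{dc2}
\end{gather}
where in \eqref{dc2} we have dropped the term $\frac14\sum(m_i-1)(m_i+8)\geq0$.

\begin{lemma}\label{cover}
Let $Y$ be an Abelian surface or a smooth elliptic fibration over a curve of genus at least $2$. Assume that $R$ has at most negligible singularities and that $R^2>0$. Then $R$ is ample, $X_0$ is the canonical model of $X$, and
\[\Delta(X)=K_Y.R,\qquad q'(X)=q'(Y),\qquad\Alb(X)\simeq\Alb(Y).\]
\end{lemma}

\begin{proof}
Every integral curve $\Gamma\subset Y$ has $\Gamma^2\geq0$. This is clear if $Y$ is Abelian or $\Gamma$ is a fibre. Otherwise let $\rho\colon Y'\to Y$ be the base change of the fibration to the normalization of $\Gamma$, and let $\Gamma'$ be the tautological section. By \eqref{smooth} and adjunction $\Gamma'^2=0$, so $\Gamma'$ is nef and $\Gamma^2=\rho^*\Gamma.\Gamma'\geq0$.

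It follows that $R$ is nef, and the Hodge index theorem excludes $R.\Gamma=0$. So $R$ is ample, and so is $K_Y+L$. Hence $X_0$ is the canonical model of $X$, and $K_X^2=K_{\widetilde X}^2$. Equality therefore holds in \eqref{dc1}, which reads $\Delta(X)=K_Y.R$.

By (F3) we have $H^1(\O_X)=H^1(\O_{X_0})=H^1(\O_Y)$. So the covering involution $\sigma$ acts on the Picard variety of $X$ with differential equal to the identity. Then $1+\sigma^*$ is an isogeny, and $(1-\sigma^*)(1+\sigma^*)=0$ gives $\sigma^*=1$. Dually, $\sigma$ acts on $\Alb(X)$ by a translation, which is trivial because $\sigma$ has fixed points. Thus $\alb_X$ factors through $Y$, and $\Alb(X)\simeq\Alb(Y)$ by the universal property.
\end{proof}

\section{Ramified factors of the Albanese morphism}\label{sec_fact}

We first prove an inequality with an error term, which does not involve the Albanese morphism. Then we make the error term small by passing to an \'etale cover.

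\begin{definition}
Let $b$ be a generically finite morphism defined on a surface $S$. An involution $\sigma$ of $S$ is \emph{ramified over $b$} if $b\circ\sigma=b$ and $\sigma$ fixes pointwise a curve not contracted by $b$.
\end{definition}

\begin{proposition}\label{count}
Let $S$ be a minimal surface of general type. Let $b\colon S\to\P^N$ be a generically finite morphism whose differential is not identically zero, and put $H=b^*\O(1)$. If no involution of $S$ is ramified over $b$, then
\[K_S^2\geq\tfrac92\chi(\O_S)-20\,K_S.H.\]
\end{proposition}

\begin{proof}
Write $K=K_S$ and $\chi=\chi(\O_S)$. Since $K$ and $H$ are nef and big, $K.H\geq1$. We may thus assume $p_g(S)>0$, as otherwise $\chi\leq1$. Let $n$ be the largest integer with $|K-nH|\neq\emptyset$; then $0\leq n\leq nH^2\leq K.H$. For $0\leq i\leq n$ let $M_i$ be the moving part of $|K-iH|$. It is a nef divisor, possibly zero.

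Let $D$ be the pull-back of a general hyperplane. It is irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.10]{Jou}. It is also reduced. Indeed, since $db\neq0$, the pairs $(x,h)$ such that $b^*h$ is smooth at $x$ form a non-empty open subset of the irreducible variety $\{(x,h):b(x)\in h\}$, so $D$ has a smooth point.

By generality, $D$ is not a fixed component of any $|K-iH|$, and it misses the base points of every $|M_i|$. There are finitely many involutions $\sigma$ with $b\circ\sigma=b$, and by hypothesis $b$ maps their fixed loci to finite sets. So we may also assume that they all act on $D$ without fixed points.

Let $V_i\subseteq H^0(D,M_i|_D)$ be the image of $H^0(S,M_i)$. It is base point free, of dimension
\[r_i=h^0(K-iH)-h^0(K-(i+1)H).\]
Since $M_i|_D$ embeds in $\omega_D=(K+H)|_D$, we have $h^1(M_i|_D)\neq0$, and Clifford's inequality gives $r_i-1\leq\frac12K.H$. We apply this for $i=0$ and $i=n$. As $\sum_{i=0}^n r_i=p_g(S)\geq\chi-1$, we get
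\begin{equation}\label{sum0}
\sum_{0<i<n}(r_i-1)\geq p_g(S)-(n+1)-K.H\geq\chi-4K.H.
\end{equation}

We now bound $K^2$ in two ways. For $1\leq i\leq n$ the system $|M_i+H|$ has no fixed components, so $M_{i-1}-(M_i+H)$ is effective. Both $M_{i-1}$ and $M_i+H$ are nef, hence $M_{i-1}^2\geq(M_i+H)^2\geq M_i^2+2M_i.H$. Likewise $K^2\geq M_0^2$. Summing,
\begin{equation}\label{sum1}
K^2\geq2\sum_{0<i<n}\deg(M_i|_D).
\end{equation}
Next let $w_j$ be the dimension of the restriction of $H^0(2K-jH)$ to $D$, so that $\sum_{j\geq0}w_j=h^0(2K)$. Multiplying by a section of $H$ that is non-zero on $D$ shows that $w_{j-1}\geq w_j$. Multiplying two sections of $K-iH$ shows that $w_{2i}\geq\dim V_i^2$. Hence, by (F1),
\begin{equation}\label{sum2}
K^2+\chi\geq2\sum_{0<i<n}\dim V_i^2.
\end{equation}

We check that Lemma \ref{five} applies to $V_i$ for $0<i<n$. Let $\phi_i$ be the rational map given by $|K-iH|$. Since $|K-(i+1)H|\neq\emptyset$, the morphism $b$ is the composition of $\phi_i$ with a linear projection. So $\phi_i$ is generically finite, and it is finite and flat over a dense open subset of its image. Over this subset $D$ is the scheme-theoretic inverse image of a hyperplane section. As $D$ is integral, $\phi_i|_D$ is non-constant and has the same degree as $\phi_i$. If this degree is $2$, then $\phi_i$ defines a birational involution $\sigma$ of $S$, which is biregular because $S$ is minimal. It satisfies $b\circ\sigma=b$, so it acts on $D$ without fixed points, as required.

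Adding \eqref{sum1} and \eqref{sum2}, and using Lemma \ref{five} and \eqref{sum0}, we obtain
\[2K^2+\chi\geq10\sum_{0<i<n}(r_i-1)\geq10\chi-40K.H.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{invol}]
Write $a\colon X\to A$ for the Albanese morphism, and embed $A$ in $\P^N$ by a very ample divisor $\Theta$. Let $\ell$ be an odd prime, different from the characteristic and larger than $\deg a$. Pulling back the multiplication $\mu_\ell\colon A\to A$ along $a$, we get a surface $S$ with morphisms $\nu\colon S\to X$ and $b\colon S\to A$ such that $a\circ\nu=\mu_\ell\circ b$.

The cover $\nu$ is \'etale, with Galois group $G=A[\ell]$ of order $\ell^{2q}$. It is connected because $\Pic^0(A)$ injects into $\Pic(X)$. So $S$ is minimal of general type, and $db\neq0$ by (F2). Put $H=b^*\Theta$. Since $\mu_\ell^*\Theta\sim_{num}\ell^2\Theta$, we have
\[K_S^2-\tfrac92\chi(\O_S)+20K_S.H=\ell^{2q}\Bigl(K_X^2-\tfrac92\chi(\O_X)+\frac{20}{\ell^2}K_X.a^*\Theta\Bigr).\]
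This is negative for large $\ell$. By Proposition \ref{count}, some involution $\tau$ of $S$ is then ramified over $b$.

The automorphisms $\gamma$ of $S$ with $b\circ\gamma=b$ form a group of order at most $\deg b=\deg a<\ell$. The group $G$ acts on it by conjugation, because the elements of $G$ lie over translations of $A$. The size of each orbit is a power of $\ell$, so every orbit is a point. Thus $\tau$ commutes with $G$ and descends to an automorphism $\sigma$ of $X=S/G$ with $\sigma^2=1$ and $a\circ\sigma=a$. We have $\sigma\neq1$, because $G$ has odd order and so $\tau\notin G$. Finally, $\nu$ maps a curve fixed by $\tau$ and not contracted by $b$ to a curve fixed by $\sigma$ and not contracted by $a$.
\end{proof}

\begin{remark}\label{char2}
In characteristic $2$ the same proof works when $a$ is separable. Indeed the maps $\phi_i$ are then separable, and by \cite{Eke} the formula for $h^0(2K_S)$ can fail only if $\chi(\O_S)=1$. When $a$ is inseparable, the subfield of $k(X)$ generated by $k(a(X))$ and the squares is proper. By (F2) it is larger than the field of squares, so it has index $2$. Thus $a$ factors through a morphism of degree $2$ in every characteristic, as in \cite[Theorem 3]{Con}.
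\end{remark}

\section{Surfaces on and close to the Severi lines}\label{sec_lines}

The inequality, the gap and both cases of equality come from a single statement.

\begin{proposition}\label{tri}
Under the hypotheses of Theorem \ref{main}, one of the following holds:
\begin{itemize}
\item[(i)] $\Delta(X)=4(q-2)$, and $X$ is as described in part 1 of Theorem \ref{main};
\item[(ii)] $q\geq3$, $\Delta(X)=8(q-2)$, and $X$ is as described in part 3 of Theorem \ref{main};
\item[(iii)] $\Delta(X)\geq8(q-2)+2$.
\end{itemize}
In particular $\Delta(X)\geq4(q-2)$.
\end{proposition}

\begin{proof}
We use induction on $\deg\alb_X$. Take $\sigma$ as in Theorem \ref{invol}, and let $Y$ be a minimal smooth model of $X/\sigma$. Since $\alb_X$ factors through $Y$, we have $\Alb(Y)=\Alb(X)$. So $Y$ has maximal Albanese dimension, $q(Y)=q$ and $\deg\alb_Y=\frac12\deg\alb_X$. In particular $Y$ is not ruled and $K_Y$ is nef.

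Let $X_0\to Y$ be the normalization of $Y$ in $k(X)$, with branch divisor $R\in|2L|$. The fixed curve given by Theorem \ref{invol} is not contracted in $\Alb(X)$. It therefore maps onto a component of $R$, and this component is not rational.

\emph{Suppose that $Y$ is of general type.} Then $K_Y$ has positive degree on every non-rational curve, so $K_Y.L\geq1$. If $K_Y^2<\frac92\chi(\O_Y)$, then $\Delta(Y)\geq4(q-2)$ by induction, and \eqref{dc1} gives (iii). Otherwise $\Delta(Y)>0$, and \eqref{dc2} gives $L^2>7K_Y.L$. By the Hodge index theorem $(K_Y.L)^2\geq K_Y^2L^2$, and hence $K_Y.L>7K_Y^2$. By (F1) we have $p_g(Y)\geq q$ and $K_Y^2\geq2(q-2)$. So \eqref{dc1} gives
\[\Delta(X)>14K_Y^2\geq4K_Y^2+10\geq8(q-2)+10,\]
and (iii) holds again.

\emph{Suppose that $Y$ is not of general type and that (iii) fails.} Then $Y$ is Abelian or as in Lemma \ref{ell}, so $K_Y^2=\chi(\O_Y)=0$. Inequalities \eqref{dc1} and \eqref{dc2} give
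\begin{equation}\label{last}
K_Y.L+\sum(m_i-1)\leq4(q-2),\qquad L^2>7K_Y.L\geq0.
\end{equation}
If $Y$ is Abelian, then $q=2$ and every $m_i$ equals $1$, so (i) holds by Lemma \ref{cover}.

Otherwise let $f\colon Y\to C$ be the elliptic fibration. By Lemma \ref{ell} and \eqref{cbf}, we have $g(C)=q-1$ and
\[K_Y\sim_{num}(2(q-2)+\lambda)F,\]
where the coefficient is positive because $Y$ has Kodaira dimension $1$. Since $R^2>0$, the divisor $R$ is not contained in fibres, so $L.F\geq1$.

If $L.F\geq2$, then \eqref{last} forces $\lambda=0$, $K_Y.L=4(q-2)$, and $m_i=1$ for all $i$. So $q\geq3$ and there are no multiple fibres. By Lemma \ref{ell} the fibration is smooth and isotrivial, and (ii) holds by Lemma \ref{cover}.

If $L.F=1$, then Lemma \ref{ell} gives $Y=C\times E$ and $L\sim_{lin}C\times\{0\}+f^*B$. Again $\lambda=0$ and $q\geq3$. With $d=\deg B$ we have $L^2=2d$ and $K_Y.L=2(q-2)$, so $d>7(q-2)$ by \eqref{last}. In particular $d\geq g(C)$, so we may take $B$ effective, and $R$ has the linear class stated in Theorem \ref{main}.

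It remains to examine the singularities of $R$ in this last case. Write $R$ as the sum of some distinct fibres of $f$ and a divisor $T$ without vertical components. Since $T.F=2$, every point of $T$ has multiplicity at most $2$, and at a double point of $T$ the fibre is not tangent to $T$. So every singular point of $R$ is a double point or a triple point with at least two distinct tangents. These are negligible, and (i) holds by Lemma \ref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{tri} contains the inequality in part 1, all of part 2, and the ``only if'' statements in parts 1 and 3.

Conversely, let the canonical model of $X$ be a double cover of $Y$ as in part 1 or part 3. Then $K_Y$ is nef and $K_Y^2=\chi(\O_Y)=0$, so $R^2>0$ by \eqref{dc2}, and Lemma \ref{cover} applies. It gives $\Delta(X)=K_Y.R$, which equals $4(q-2)$ in part 1 and $8(q-2)$ in part 3.

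The same lemma gives $\Alb(X)\simeq\Alb(Y)$ and $q'(X)=q'(Y)$. If $Y$ is Abelian, then $q'(X)=2=q$. Otherwise $q\leq q'(X)\leq g(C)+1=q$ by \eqref{smooth}. In this case $\Alb(X)$ surjects onto $\jac(C)$, which has dimension $q-1$, so $\Alb(X)$ is not simple.
\end{proof}

\begin{remark}
Proposition \ref{tri} also shows that, under the hypotheses of Theorem \ref{main}, the value $\Delta(X)=8(q-2)+1$ does not occur for any $q$.
\end{remark}

\end{document}
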